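\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\bR}{\mathbb{R}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\us}{\underline{s}}

\title{Sharp conditions for the global strict convexity of a Carleman weighted cost functional in the recovery of dielectric constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cost functional of Klibanov and Th\`anh for a 3-d coefficient inverse problem is considered. It contains a Carleman Weight Function $\varphi$ with a large parameter $\lambda$, and a regularization parameter $\alpha$. Its strict convexity is extended from balls of $H^3$ to balls of $H^2$, the least smoothness for which it is defined, and the admissible parameters are found up to constant factors. For a ball of large radius $R$ in $H^2$, the conditions $\lambda\gtrsim R^8$ and $\alpha\gtrsim R\lambda^{-1/2}\min\varphi^2$ are sufficient, and they are necessary when $\alpha\le\min\varphi^2$. In $H^m$, $m\ge3$, the sharp condition on $\lambda$ is $\lambda\gtrsim R^2$. No other weight, even a merely measurable one, improves the exponents $8$ and $2$. The sharp dependence on the number $N$ of Laguerre functions is also found, and it is shown that no single weight serves all $N$.
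\end{abstract}

\textbf{Keywords}: Coefficient inverse problem, convexification, Carleman weight function, strictly convex cost functional, Fourier restriction, Laguerre functions.

\textbf{AMS classification codes:} 35R30, 35R25, 35B45, 42B37

\section{Introduction}

A radar image of a buried object is more informative if it comes with the value of the dielectric constant of that object. Computing this value from backscattering data is a Coefficient Inverse Problem (CIP) for a hyperbolic equation. Ordinary least squares functionals for CIPs may have many local minima. The convexification method, which goes back to \cite{KI}, avoids them by inserting a Carleman Weight Function (CWF) $\varphi=e^{\lambda\psi}$ into the functional.

Klibanov and Th\`anh \cite{KT} reduced the CIP with one incident plane wave to a Cauchy problem for $N$ coupled elliptic equations with a quadratic nonlinearity. Their main result, Theorem 4.2 of \cite{KT}, concerns the corresponding weighted Tikhonov functional. It states that this functional is strictly convex on a ball of $H^3$ of any radius $R$, if $\lambda$ is sufficiently large and the regularization parameter satisfies $\alpha\ge\min\varphi^2$.

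The method was extended to general quasilinear equations in \cite{K15,BKK}; see also the book \cite{KL}. Le and Nguyen \cite{LN} allowed any $\alpha>0$ when Dirichlet data are known on the whole boundary, working on balls of a Sobolev space embedded in $C^2$. The recent versions \cite{KLNR,KLN} use finite differences in time in place of a truncated series. In these works the gradients of admissible functions are bounded, and $\lambda$ is only said to be sufficiently large. We know of no lower bound for $\lambda$. So the following question remains: \emph{for which spaces, which weights and which parameters is the functional convex?}

The \emph{main novelty} of this paper is an answer with matching upper and lower bounds. Consider the ball of radius $R$ in $H^m$, where $m\ge2$ is an integer. Let $K$ be the norm of the quadratic nonlinearity, and put
\begin{equation}\label{rho}
\rho=\max\{1,KR\},\qquad \kappa=8\ \text{ if } m=2,\qquad \kappa=2\ \text{ if } m\ge3 .
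\end{equation}
\begin{enumerate}
\item The functional is strictly convex if $\lambda\ge C\rho^\kappa$ and $\alpha\ge C\rho\lambda^{-1/2}\min\varphi^2$ (Theorem \ref{th:main}). This includes $m=2$, where gradients are unbounded. If Dirichlet data are known on the whole boundary, one can take $\alpha=0$.
\item The condition on $\lambda$ is necessary up to a constant. For $m=2$, so is the condition on $\alpha$ (Theorem \ref{th:conv}).
\item Any measurable weight that makes the functional convex must vary by a factor $e^{c\rho^\kappa}$, unless it is negligible against the regularization term (Theorem \ref{th:any}).
\item For the system of \cite{KT}, the threshold for $\lambda$ is of order $N^5R^2$ in $H^3$ and $N^{20}R^8$ in $H^2$. No fixed weight works for all $N$ (Corollary \ref{co:N}).
\end{enumerate}
The lower bounds use a sign condition on the nonlinearity, which we verify for the system of \cite{KT}. All results concern that truncated system, and we do not address uniqueness for the CIP itself. For $m\ge3$ the threshold for $\alpha$ is determined only up to a power of $\lambda$.

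Some of our tools come from the theory of unique continuation. Carleman estimates in $L_p$ based on Fourier restriction were developed in \cite{J,BKRS} and, for boundary value problems, in \cite{DET}; see also \cite{CET}. The interior exponent in our $L_4$ estimate is the one known from these works, and the factorization in the normal variable is used in \cite{DET}. What we add there is the sharp contribution of the side where no data are given. Our counterexamples use Knapp-type test functions, which also underlie Jerison's obstruction to gradient Carleman estimates \cite{J}. Testing an unknown weight against many linear exponentials is in the spirit of Wolff \cite{W}.

Sections \ref{sec:cip} and \ref{sec:sys} describe the inverse problem and the elliptic system. Strict convexity is proved in section \ref{sec:convex} and the converse results in section \ref{sec:opt}. Section \ref{sec:grad} treats the gradient descent method.

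\section{The 3-d inverse problem}\label{sec:cip}

Write $x=(x',z)\in\bR^2\times\bR$. Let $D=(-A,A)^2$ and $\Omega=D\times(0,b)$; in \cite{KT}, $b=1/2$. The boundary of $\Omega$ consists of
\[
\Gamma_1=D\times\{0\},\qquad \Gamma_2=D\times\{b\},\qquad \Gamma_3=\partial D\times[0,b].
\]
The dielectric constant $\varepsilon_r(x)>0$ equals $1$ outside $\Omega$. A plane wave excited at $z=z_0<0$ generates the field $u$ with
\[
\varepsilon_r(x)u_{tt}=\Delta u+\delta(z-z_0)f(t),\qquad u(x,0)=u_t(x,0)=0 .
\]

\textbf{CIP.} \emph{Find $\varepsilon_r$ in $\Omega$ from $u$ on $\Gamma_1\cup\Gamma_3$ and $u_z$ on $\Gamma_1$, known for all $t>0$.}

We also consider the variant in which $u$ is known on $\Gamma_2$ as well, and call it the \emph{Dirichlet case}.

\section{The system of nonlinear elliptic equations}\label{sec:sys}

We recall the reduction of \cite{KT}. The assumptions behind it are not needed later. For $s\ge\us>0$ let $w(x,s)$ be the quotient of the Laplace transforms of $u$ and $f$. Then $v=s^{-2}\ln w$ satisfies $\Delta v+s^2|\nabla v|^2=\varepsilon_r$ in $\Omega$. Hence $q=\partial_sv$ satisfies
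\[
\Delta q+\partial_s\big(s^2|\nabla v|^2\big)=0,\qquad v=-\int_s^\infty q\,ds' .
\]
Put $\tau=s-\us$. The Laguerre functions $L_n(\tau)$ form an orthonormal basis of $L_2(\us,\infty)$. Let $P_N$ be the orthogonal projection onto the span $\mathcal V_N\cong\bR^N$ of $L_0,\dots,L_{N-1}$. Projecting the equation gives a system for $Q:\Omega\to\bR^N$,
\begin{equation}\label{sys}
Z(Q):=\Delta Q+F(\nabla Q)=0,\qquad F(\nabla Q)=\sum_{j=1}^3B(\partial_jQ,\partial_jQ),
\end{equation}
where
\begin{equation}\label{lag}
B(q,\tilde q)=P_N\widetilde B(q,\tilde q),\qquad \widetilde B(q,\tilde q)=\partial_s(s^2v\tilde v),
\end{equation}
and $\tilde v=-\int_s^\infty\tilde q\,ds'$. The data of the CIP give $Q$ on $\Gamma_1\cup\Gamma_3$ and $Q_z$ on $\Gamma_1$.

Our theorems allow any symmetric bilinear map $B:\bR^N\times\bR^N\to\bR^N$. Put
\[
K=\max_{|\ba|=1}|B(\ba,\ba)| .
\]
By polarization, $|B(\ba,\be)|\le K|\ba||\be|$. For the lower bounds only, we assume that $K>0$ and that
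\begin{equation}\label{sign}
B(\ba,\ba)\cdot B(\be,\be)\le-\sigma K^2\quad\text{for some unit vectors $\ba,\be$ and some $\sigma>0$.}
\end{equation}

\begin{lemma}\label{le:lag}
Let $B$ be given by \eqref{lag}. There are $N_0,c,C>0$, depending only on $\us$, such that for $N\ge N_0$ we have $cN^{5/2}\le K\le CN^{5/2}$, and \eqref{sign} holds with $\sigma=c$. If $\us$ is large enough, one can take $N_0=2$.
\end{lemma}

\textbf{Proof.} Norms without a subscript are in $L_2$. The recurrence $\tau L_n=-(n+1)L_{n+1}+(2n+1)L_n-nL_{n-1}$ gives $\|\tau g\|\le4M\|g\|$ for $g\in\mathcal V_M$. If $q\in\mathcal V_M$, then $v\in\mathcal V_M$. Since $\|v\|^2=-2\int\tau vq$, we get $\|v\|\le8M\|q\|$ and $\|v\|_\infty^2\le2\|v\|\|q\|\le16M\|q\|^2$. Therefore
\begin{equation}\label{upB}
\|\widetilde B(q,\tilde q)\|=\|2sv\tilde v+s^2q\tilde v+s^2v\tilde q\|\le CM^{5/2}\|q\|\|\tilde q\|,\qquad q,\tilde q\in\mathcal V_M .
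\end{equation}
In particular, $K\le CN^{5/2}$.

Next we use the formula
\begin{equation}\label{lap}
\int_0^\infty e^{-\zeta\tau}L_n(\tau)\,d\tau=\frac{(\zeta-1/2)^n}{(\zeta+1/2)^{n+1}} .
\end{equation}
Let $0<\epsilon\le1/2$ and $j\in\{1,2\}$. On the circle $|\zeta-j\epsilon|=\epsilon/2$ the modulus of \eqref{lap} is at most $2e^{-\epsilon n/8}$. By Cauchy's estimates, for any fixed polynomial $\Pi$,
\begin{equation}\label{tail}
\big\|(I-P_M)\big(\epsilon^{1/2}\Pi(\epsilon\tau)e^{-j\epsilon\tau}\big)\big\|\le C_\Pi e^{-\epsilon M/8}.
\end{equation}
Put $u_1(y)=e^{-y}$, $u_2(y)=y^2e^{-y}$ and $g_i=(y^2u_i^2)'$. Integration by parts gives
\[
\int_0^\infty g_1g_2\,dy=-\int_0^\infty(2-8y+4y^2)y^6e^{-4y}\,dy=-\frac{2\cdot6!}{4^7}<0 .
\]
Let $\epsilon=T/N$ with $T\ge1$, and let $q_i=\epsilon^{1/2}u_i'(\epsilon\tau)$. Then $\|q_i\|\le C$, and $\epsilon^{5/2}\widetilde B(q_i,q_i)=\epsilon^{1/2}g_i(\epsilon\tau)+O(\epsilon)$ in $L_2$. Split $q_i$ into the blocks $(P_{(l+1)N}-P_{lN})q_i$, $l\ge0$. By \eqref{tail} their norms are at most $Ce^{-lT/8}$. Applying \eqref{upB} to each pair of blocks, we obtain
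\[
\|\widetilde B(q_i,q_i)-\widetilde B(P_Nq_i,P_Nq_i)\|\le CN^{5/2}e^{-T/8}.
\]
Using \eqref{tail} once more,
\[
\epsilon^{5/2}B(P_Nq_i,P_Nq_i)=\epsilon^{1/2}g_i(\epsilon\tau)+O\big(\epsilon+T^{5/2}e^{-T/8}\big).
\]
Fix $T$ large, and then take $N$ large. The scalar product of $B(P_Nq_1,P_Nq_1)$ and $B(P_Nq_2,P_Nq_2)$ is then at most $-cN^5$. This gives both $K\ge cN^{5/2}$ and \eqref{sign}.

Finally, take $v=e^{-\tau/2}$ and $v=\tau e^{-\tau/2}$, which belong to $\mathcal V_2$. As $\us\to\infty$, the functions $\us^{-2}\partial_s(s^2v^2)$ tend in $L_2$ to $h_1=-e^{-\tau}$ and $h_2=(2\tau-\tau^2)e^{-\tau}$ respectively. Here $(h_1,h_2)=-1/4$ and $\|h_2\|=1/2$, while $\|(I-P_N)h_1\|=3^{-N}/\sqrt2$ by \eqref{lap}. So $(P_Nh_1,P_Nh_2)<-1/5$ for all $N\ge2$. Thus, for large $\us$, \eqref{sign} holds with some $\sigma>0$ also for each of the finitely many remaining $N\ge2$. $\hfill\square$

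\section{Strict convexity of the cost functional}\label{sec:convex}

Fix an integer $m\ge2$ and a vector function $Q_0\in H^m(\Omega)$ that satisfies the boundary conditions. Define
\begin{align*}
H_0^m&=\{h\in H^m(\Omega):\ h|_{\Gamma_1\cup\Gamma_3}=0,\ h_z|_{\Gamma_1}=0\},\\
G(R)&=\{Q\in Q_0+H^m_0:\ \|Q\|_{H^m}<R\}.
\end{align*}
In the Dirichlet case the condition $h|_{\Gamma_2}=0$ is added to $H_0^m$. For a weight $0\le\omega\in L_\infty(\Omega)$ and a number $\alpha\ge0$, put
\[
J_{\omega,\alpha}(Q)=\frac12\int_\Omega\omega|Z(Q)|^2dx+\frac\alpha2\|Q\|_{H^m}^2 .
\]
Since $H^1(\Omega)\subset L_4(\Omega)$, this is a continuous polynomial on $H^m(\Omega)$. Its second derivative is
\begin{equation}\label{hess}
J_{\omega,\alpha}''(Q)(h,h)=\int_\Omega\omega\Big[\Big|\Delta h+2\sum_jB(\partial_jQ,\partial_jh)\Big|^2+2Z(Q)\cdot F(\nabla h)\Big]dx+\alpha\|h\|^2_{H^m}.
\end{equation}
Our CWF is
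\[
\varphi(z)=e^{\lambda\psi(z)},\qquad \lambda\ge1,\qquad \psi\in C^2[0,b],\quad \psi'<0<\psi''\ \text{ on }[0,b].
\]
We write $J_{\lambda,\alpha}$ when $\omega=\varphi^2$. The functional of \cite{KT} corresponds to $m=3$ and $\psi=(z+\xi)^{-\nu}+\mathrm{const}$ with $\xi,\nu>0$.

Below $\|\cdot\|_p$ is the norm in $L_p(\Omega)$. Positive constants $C,c$ depend only on $\Omega,\psi,m$. They do not depend on $N$: for $p\ge2$, a scalar estimate of an $L_p$ norm by Hilbert norms passes to vector functions by Minkowski's inequality.

Let $e_n$ be the orthonormal Dirichlet eigenfunctions of $D$ given by products of sines, with $-\Delta_{x'}e_n=k_n^2e_n$ and $k_n>0$. For each choice of sign, the vector fields
\[
E_n^\pm=\tfrac12\big(\pm k_n^{-1}\nabla_{x'}e_n,\ e_n\big)
\]
are orthogonal in $L_2(D)$ and have norm $1/\sqrt2$. The first lemma is a standard consequence of the Stein--Tomas theorem \cite[Chapter IX]{St}, which states that
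\[
\Big\|\int_{S^1}e^{i\theta\cdot x'}g(\theta)\,d\theta\Big\|_{L_6(\bR^2)}\le C\|g\|_{L_2(S^1)} .
\]

\begin{lemma}\label{le:cl}
Let $\mu\ge0$ and $w\ge1$. If the sums are taken over $n$ with $|k_n-\mu|\le w$, then
\[
\Big\|\sum a_nE_n^\pm\Big\|_{L_4(D)}\le C(\mu+w)^{1/8}w^{3/8}\Big(\sum a_n^2\Big)^{1/2}.
\]
\end{lemma}

\textbf{Proof.} Regard a component of the sum as a trigonometric polynomial on $\bR^2$. It has the same $L_2$ norm on all reflected copies of $D$. Multiply it by a fixed Schwartz function whose modulus is at least $1$ on $D$ and whose Fourier transform is supported in the unit disc. The product $g$ satisfies $\|g\|_{L_2(\bR^2)}^2\le C\sum a_n^2$, and $\hat g$ is supported in $\{||\xi|-\mu|\le2w\}$. Polar coordinates, the Stein--Tomas theorem and the Cauchy--Schwarz inequality give
\[
\|g\|_{L_6(\bR^2)}\le C\int_{r>0,\ |r-\mu|\le2w}r^{2/3}\|\hat g(r\,\cdot)\|_{L_2(S^1)}\,dr\le C(\mu+w)^{1/6}w^{1/2}\|g\|_{L_2(\bR^2)} .
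\]
It remains to use $\|g\|_{L_4}\le\|g\|_{L_2}^{1/4}\|g\|_{L_6}^{3/4}$. $\hfill\square$

\begin{lemma}[Carleman estimate]\label{le:car}
Let $h\in H_0^2$ and $\lambda\ge1$. Put $X=\|\varphi\Delta h\|_2^2$ and $Y=\varphi^2(b)\|h\|_{H^2}^2$; in the Dirichlet case put $Y=0$. Then
\begin{align}
\lambda\|\varphi\nabla h\|_2^2+\lambda^3\|\varphi h\|_2^2&\le C\big(X+\lambda^{-1/2}Y\big),\label{car2}\\
\|\varphi\nabla h\|_4^2&\le C\big(\lambda^{-1/8}X+\lambda^{-1/2}Y\big).\label{car4}
\end{align}
\end{lemma}

\textbf{Proof.} We may assume that $h$ is scalar. Let $\mu(z)=-\lambda\psi'(z)$. Both $\mu$ and $-\mu'$ lie between $c\lambda$ and $C\lambda$. Put
\[
h_n(z)=\int_Dhe_n\,dx',\qquad U_n^\pm=\varphi(h_n'\pm k_nh_n),\qquad f_n=\varphi(h_n''-k_n^2h_n).
\]
Since $h=0$ on $\Gamma_3$, we have $\sum\|f_n\|^2_{L_2(0,b)}=X$ and $\varphi\nabla h=\sum(U_n^+E_n^++U_n^-E_n^-)$. Moreover,
\begin{equation}\label{ode}
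(U_n^\pm)'+(\mu\mp k_n)U_n^\pm=f_n,\qquad U_n^\pm(0)=0 .
\end{equation}
Denote $p_n=k_n-\mu$ and $d_n=\lambda^{1/2}+|p_n|$. Note that $c\lambda\le p_n'\le C\lambda$.

\emph{Step 1: one mode.} If $p_n(b)\le0$, put $z_n=b$ and $W_n=0$. Otherwise let $z_n$ be the first point of $[0,b]$ where $p_n\ge0$, and put
\[
W_n(z)=U_n^+(b)\exp\Big(-\int_z^bp_n\Big)\ \text{ for }z>z_n,\qquad W_n(z)=0\ \text{ for }z\le z_n .
\]
Let $V_n=U_n^+-W_n$. On each nonempty interval $I=(0,z_n)$ or $I=(z_n,b)$ we have $V_n'-p_nV_n=f_n$. Hence
\[
\int_If_n^2=\int_I\big(V_n'^2+p_n^2V_n^2+p_n'V_n^2\big)-\big[p_nV_n^2\big]_{\partial I}.
\]
On the first interval $V_n(0)=0$ and $p_n(z_n)\le0$. On the second one $V_n(b)=0$ and $p_n(z_n)\ge0$. So the boundary term contributes a nonnegative amount, and $\int_I(V_n'^2+d_n^2V_n^2)\le C\int_If_n^2$. Also $|(d_nV_n^2)'|\le C(V_n'^2+d_n^2V_n^2)$. Integrating from the endpoint where $V_n$ vanishes, we obtain
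\begin{equation}\label{mode}
\int_0^bd_n^2V_n^2\,dz+\sup_zd_nV_n^2\le C\int_0^bf_n^2\,dz .
\end{equation}
Next, \eqref{ode} gives $|U_n^-(z)|\le\int_0^ze^{-c(k_n+\lambda)(z-y)}|f_n(y)|\,dy$. Therefore
\begin{equation}\label{modem}
(k_n+\lambda)^2\int_0^b|U_n^-|^2dz+(k_n+\lambda)\sup_z|U_n^-|^2\le C\int_0^bf_n^2\,dz .
\end{equation}
Since $d_n\le C(k_n+\lambda)$, estimate \eqref{mode} also holds with $U_n^-$ in place of $V_n$.

\emph{Step 2: the interior part.} Let $V=\sum V_nE_n^+$. By \eqref{mode}, $\|V\|_2^2\le C\lambda^{-1}X$. Put $w_j=2^j\lambda^{1/2}$ for $j\ge0$. Let $a_j(z)^2$ be the sum of $V_n(z)^2$ over $n$ with $w_j\le d_n(z)<2w_j$. By \eqref{mode},
\[
\int_0^ba_j^2\,dz\le CXw_j^{-2},\qquad\sup_za_j^2\le CXw_j^{-1},
\]
so that $\|a_j\|_{L_4(0,b)}\le CX^{1/2}w_j^{-3/4}$. We apply Lemma \ref{le:cl} for each $z$ and $j$, with $\mu=\mu(z)$ and $w=2w_j$. This gives
\[
\|V\|_4\le CX^{1/2}\sum_j(\lambda+w_j)^{1/8}w_j^{-3/8}\le C\lambda^{-1/16}X^{1/2}.
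\]
The same two bounds hold for $\sum U_n^-E_n^-$.

\emph{Step 3: the boundary part.} Let $W=\sum W_nE_n^+$ and $T=\sum k_nU_n^+(b)^2$. For $g=h_n'+k_nh_n$ we have $g(0)=0$, and so $k_ng(b)^2\le\int_0^b(k_n^2g^2+g'^2)\,dz$. Summation gives $T\le C\varphi^2(b)\|h\|_{H^2}^2$. In the Dirichlet case $U_n^+(b)=U_n^-(b)$, and \eqref{modem} gives $T\le CX$. In both cases $T\le C(X+Y)$.

Let $p_n(b)>0$, $z\in(z_n,b)$ and $y=b-z$. Then $p_n(z)\ge0$ and $p_n(b)\le p_n(z)+C\lambda y$. Consequently
\[
\int_z^bp_n\ge p_n(z)y+c\lambda y^2\ge c\big(p_n(b)y+\lambda y^2\big)\ge c\big(d_n(b)y-1\big).
\]
Thus $|W_n(z)|\le C|U_n^+(b)|e^{-cd_n(b)(b-z)}$. For these $n$ we also have $k_n\ge c(\lambda+d_n(b))$. It follows that $\|W\|_2^2\le C\lambda^{-3/2}T$. Grouping the modes by the condition $w_j\le d_n(b)<2w_j$ and using Lemma \ref{le:cl} with $\mu=\mu(b)$, we get
\[
\|W\|_4\le C\sum_j(\lambda+w_j)^{1/8}w_j^{3/8}\cdot w_j^{-1/4}\Big(\frac{T}{\lambda+w_j}\Big)^{1/2}\le C\lambda^{-1/4}T^{1/2}.
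\]

Steps 2 and 3 prove \eqref{car4} and the gradient part of \eqref{car2}. Finally, $(\varphi h)_z+\mu\varphi h=\varphi h_z$ and $h|_{\Gamma_1}=0$ imply $\lambda\|\varphi h\|_2\le C\|\varphi h_z\|_2$. $\hfill\square$

\begin{theorem}\label{th:main}
Let $\rho$ and $\kappa$ be as in \eqref{rho}. There are $C_1\ge1$ and $c_1>0$, depending only on $\Omega,\psi,m$, with the following property. If
\begin{equation}\label{cond}
\lambda\ge C_1^2\rho^\kappa,\qquad \alpha\ge C_1\rho\lambda^{-1/2}\varphi^2(b),
\end{equation}
then for all $Q_1,Q_2\in\overline{G(R)}$ and $h=Q_2-Q_1$,
\begin{equation}\label{convex}
\begin{split}
&J_{\lambda,\alpha}(Q_2)-J_{\lambda,\alpha}(Q_1)-J'_{\lambda,\alpha}(Q_1)h\\
&\qquad\ge c_1\int_\Omega\big(|\Delta h|^2+\lambda|\nabla h|^2+\lambda^3|h|^2\big)\varphi^2dx+\frac\alpha4\|h\|_{H^m}^2 .
\end{split}
\end{equation}
In the Dirichlet case the second condition in \eqref{cond} can be replaced with $\alpha\ge0$.
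\end{theorem}

\textbf{Proof.} Let $\|Q\|_{H^m}\le R$ and $u=\varphi|\nabla h|$. By \eqref{hess},
\[
J''_{\lambda,\alpha}(Q)(h,h)\ge\frac X2-I+\alpha\|h\|_{H^m}^2,\qquad I=\int_\Omega\big(6K^2|\nabla Q|^2+2K|\Delta Q|\big)u^2dx .
\]
Let $m=2$. Then $\|\nabla Q\|_6+\|\Delta Q\|_2\le CR$, so $I\le C(\rho^2\|u\|_3^2+\rho\|u\|_4^2)$. By H\"older's and Young's inequalities,
\[
\rho^2\|u\|_3^2\le\big(\rho^4\|u\|_2^2\big)^{1/3}\big(\rho\|u\|_4^2\big)^{2/3}\le\rho^4\|u\|_2^2+\rho\|u\|_4^2 .
\]
Hence Lemma \ref{le:car} gives
\[
I\le C\big(\rho^4\lambda^{-1}+\rho\lambda^{-1/8}\big)X+C\big(\rho^4\lambda^{-3/2}+\rho\lambda^{-1/2}\big)Y .
\]
Let $m\ge3$. Then $\|\nabla Q\|_\infty+\|\Delta Q\|_6\le CR$. Using $\|u\|_{12/5}\le\|u\|_2^{2/3}\|u\|_4^{1/3}$, we obtain
\[
I\le C\big(\rho^2\|u\|_2^2+\rho\|u\|_{12/5}^2\big)\le C\big(\rho^2\lambda^{-1}+\rho\lambda^{-17/24}\big)(X+Y).
\]
In both cases, if $C_1$ is large, the first condition in \eqref{cond} implies $I\le X/4+C\rho\lambda^{-1/2}Y$, with $C$ independent of $C_1$. Applying \eqref{car2} to one half of the remaining term $X/4$, we get
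\[
J''_{\lambda,\alpha}(Q)(h,h)\ge\frac X8+c\big(\lambda\|\varphi\nabla h\|_2^2+\lambda^3\|\varphi h\|_2^2\big)+\alpha\|h\|_{H^m}^2-C\rho\lambda^{-1/2}Y .
\]
For large $C_1$, the last term is at most $\frac\alpha2\|h\|_{H^m}^2$ in modulus, by \eqref{cond}. In the Dirichlet case it vanishes. Taylor's formula on the segment from $Q_1$ to $Q_2$ now yields \eqref{convex}. $\hfill\square$

\begin{remark}
1. The first condition in \eqref{cond} implies $C_1\rho\lambda^{-1/2}\le1$. So the range $\alpha\ge\varphi^2(b)$ of \cite{KT} is included. The convexity estimate in \cite{KT} is printed with the coefficient $\alpha/2$ in place of our $\alpha/4$. That value must be decreased: it would make $J_{\lambda,0}$ convex, contrary to Theorem \ref{th:conv}.

2. In the Dirichlet case $\|h\|_{H^2}\le C\|\Delta h\|_2$. Thus the functional without any regularization term is strongly convex in the norm of $H^2(\Omega)$.

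3. For $m\ge4$ the function $\Delta Q$ is bounded. In that case the sufficiency of $\lambda\ge C\rho^2$ also follows by tracking constants in the usual $L_2$ argument.
\end{remark}

\section{Optimality of the conditions}\label{sec:opt}

Throughout this section \eqref{sign} is assumed, and constants may also depend on $\sigma$. The open ball with center $y$ and radius $\ell$ is denoted by $\ball(y,\ell)$. Replacing $Q,Q_0,B,R$ with $KQ,KQ_0,B/K,KR$ multiplies the functional by $K^2$. So in the proofs we take $K=1$; then $R=\rho$ whenever $R\ge1$.

\subsection{A local inequality for the weight}

Suppose that $J_{\omega,\alpha}$ is convex on $G(R)$, and let $R\ge1$. Let $\eta$ be a fixed smooth function that vanishes near the part of $\partial\Omega$ where data are prescribed. For a scalar function $q$ and a unit vector $\be$, put
\[
Q=(1-\eta)Q_0+\eta q\be .
\]
Then $Q\in G(R)$, provided that $R\ge C(\eta)\|Q_0\|_{H^m}$ and $\|\eta q\|_{H^m}<\rho/2$. We call such $q$ \emph{admissible}. Let $u$ be a smooth complex valued function supported where $\eta=1$, and let $\ba$ be a unit vector. The form \eqref{hess} is nonnegative at $h=\ba\operatorname{Re}u$ and at $h=\ba\operatorname{Im}u$. Adding these two inequalities gives
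\begin{equation}\label{test}
\begin{gathered}
\int_\Omega\omega\mathcal H\,dx+\alpha\|u\|_{H^m}^2\ge0,\\
\mathcal H=2|\Delta u|^2+8|\nabla q\cdot\nabla u|^2+2\big(\be\,\Delta q+B(\be,\be)|\nabla q|^2\big)\cdot B(\ba,\ba)\,|\nabla u|^2 .
\end{gathered}
\end{equation}

\begin{lemma}\label{le:loc}
Let $\Omega''\Subset\Omega$ be open. There are $C_0,c_0>0$, depending only on $\Omega,\Omega'',m,\sigma$, with the following property. Let $KR\ge1$ and $R\ge C_0\|Q_0\|_{H^m}$, and let $J_{\omega,\alpha}$ be convex on $G(R)$. Let $t\ge1$, $0<\ell\le1$, $p\in\bR^3$ and $\ball(y,5\ell)\subset\Omega''$. Assume that
\begin{equation}\label{adm}
t^4\le c_0\rho\,\ell^{1/2}(1+|p|\ell)^{1/4}\ \text{ if }m=2,\qquad t^m\le c_0\rho\,\ell\ \text{ if }m\ge3 .
\end{equation}
Then
\begin{equation}\label{loc}
\int_{\ball(y,\ell)}\omega e^{2p\cdot x}dx\le\frac{C_0}t\int_{\ball(y,5\ell)}\Big(\omega+\alpha(\ell^{-1}+|p|)^{2m}\Big)e^{2p\cdot x}dx .
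\end{equation}
\end{lemma}

\textbf{Proof.} Take $\eta\in C_c^\infty(\Omega)$ equal to $1$ on $\Omega''$. Let $\xi$ be a rotation of $(x-y)/\ell$ such that $p\cdot(x-y)=P\xi_1$, where $P=|p|\ell$. Then $\ell^4\mathcal H$ is the expression $\mathcal H$ with all derivatives taken in $\xi$. Fix $\chi\in C_c^\infty((-2,2)^3)$ equal to $1$ on $[-1,1]^3$.

\emph{Case 1: $m\ge3$, or $m=2$ and $P<t^6$.} Take $\ba,\be$ from \eqref{sign}, and put
\[
u=\chi(\xi)e^{\zeta\cdot\xi},\qquad\zeta=\big(P,\ i\sqrt{P^2+t},\ 0\big).
\]
Then $\zeta\cdot\zeta=-t$ and $t\le|\zeta|^2\le2t(1+P)^2$. If $m\ge3$, let $q=t^m\xi_3$, so that $\|\eta q\|_{H^m}\le Ct^m/\ell$. If $m=2$, let $q=t^2\xi_3\chi(\xi/2)$, so that
\[
\|\eta q\|_{H^2}\le Ct^2\ell^{-1/2}\le Ct^4\ell^{-1/2}(1+P)^{-1/4}.
\]
By \eqref{adm}, $q$ is admissible when $c_0$ is small. On the support of $u$ we have $q=t^m\xi_3$. Since $\zeta_3=0$,
\[
|\Delta_\xi u|\le Ct^{1/2}|\zeta|e^{P\xi_1},\qquad|\nabla_\xi q\cdot\nabla_\xi u|\le Ct^me^{P\xi_1}\le Ct^{m-1/2}|\zeta|e^{P\xi_1}.
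\]
Therefore
\[
\ell^4\mathcal H\le|\zeta|^2e^{2P\xi_1}\big(Ct^{2m-1}\mathbf 1_{|\xi|<5}-2\sigma t^{2m}\mathbf 1_{|\xi|<1}\big).
\]
Also $\ell^4\|u\|^2_{H^m}\le C\ell^{4-2m}|\zeta|^{2m}\int_{|\xi|<5}e^{2P\xi_1}dx$. Substituting these bounds in \eqref{test} and dividing by $t^{2m}|\zeta|^2$, we obtain \eqref{loc}.

\emph{Case 2: $m=2$ and $P\ge t^6$.} Take a unit vector $\ba$ with $|B(\ba,\ba)|=1$, and let $\be=B(\ba,\ba)$. For $s\in[-2,2]$ consider the plate
\[
\Pi_s=\{|\xi_1|\le1,\ |\xi_2|\le1,\ |\xi_3-s|\le P^{-1/2}\}.
\]
Let $\Pi_s'\subset\{|\xi|<5\}$ be the concentric plate of twice the size. Put
\[
u=\chi\big(\xi_1,\xi_2,P^{1/2}(\xi_3-s)\big)e^{P(\xi_1+i\xi_2)},
\]
and let $q$ be the Newtonian potential with $\Delta_\xi q=-t\mathbf 1_{\Pi_s'}$. Then
\[
\|\eta q\|_{H^2}\le C\|\Delta_xq\|_2\le Ct\ell^{-1/2}P^{-1/4},
\]
so $q$ is admissible when $c_0$ is small. Since $\int_E|\xi|^{-2}d\xi\le C|E|^{1/3}$ for any measurable set $E$, we have $|\nabla_\xi q|\le CtP^{-1/6}\le C$. The exponential factor of $u$ is harmonic and does not depend on $\xi_3$. Hence $|\Delta_\xi u|+|\nabla_\xi u|\le CPe^{P\xi_1}$, and
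\[
\ell^4\mathcal H\le P^2e^{2P\xi_1}\big(C\mathbf 1_{\Pi_s'}-4t\mathbf 1_{\Pi_s}\big).
\]
Also $\ell^4\|u\|_{H^2}^2\le CP^4\int_{\Pi_s'}e^{2P\xi_1}dx$. Now \eqref{test} gives
\[
t\int_{\Pi_s}\omega e^{2P\xi_1}dx\le C\int_{\Pi_s'}(\omega+\alpha P^2)e^{2P\xi_1}dx .
\]
Integrate over $s\in[-2,2]$. A point with $|\xi|<1$ lies in $\Pi_s$ for a set of $s$ of measure $2P^{-1/2}$. Any point lies in $\Pi_s'$ for a set of $s$ of measure at most $4P^{-1/2}$. This proves \eqref{loc}. $\hfill\square$

\subsection{Carleman Weight Functions}

\begin{theorem}\label{th:conv}
There are $C_2>1$ and $c_2>0$, depending only on $\Omega,\psi,m,\sigma$, with the following property. Let $\rho\ge C_2$, $R\ge C_2\|Q_0\|_{H^m}$, $\lambda\ge1$ and $0\le\alpha\le\varphi^2(b)$. If $J_{\lambda,\alpha}$ is convex on $G(R)$, then
\begin{equation}\label{nec1}
\lambda\ge c_2\rho^\kappa .
\end{equation}
If no data are prescribed on $\Gamma_2$, then also
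\begin{equation}\label{nec2}
\alpha\ge c_2\rho\lambda^{11/2-3m}\varphi^2(b).
\end{equation}
In particular, for $m=2$ both conditions \eqref{cond} are necessary up to the values of the constants.
\end{theorem}

\textbf{Proof.} Let $r=\min\{1,A/2,b/4\}$. We use Lemma \ref{le:loc} with
\[
y=(0,0,b/2),\quad\Omega''=\ball(y,r),\quad\ell=r\lambda^{-1/2}/5,\quad p=(0,0,-\lambda\psi'(b/2)).
\]
By Taylor's formula, $\varphi^2e^{2p\cdot x}$ varies by a bounded factor on $\ball(y,5\ell)$. On this ball we also have $\varphi^2\ge e^{c\lambda}\varphi^2(b)\ge c\alpha(\ell^{-1}+|p|)^{2m}$. So \eqref{loc} is false when $t$ is a sufficiently large constant. Hence \eqref{adm} fails for this $t$. Since $|p|\ell\ge c\lambda^{1/2}$, this means that $\rho\le C\lambda^{1/8}$ if $m=2$, and $\rho\le C\lambda^{1/2}$ if $m\ge3$. This is \eqref{nec1}. In particular, by increasing $C_2$ we may assume that $\lambda$ is large.

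To prove \eqref{nec2}, let $x_*=(0,0,b)$, $\xi=\lambda(x-x_*)$ and $M=\max|\psi'|$. In $\Omega$ we have $\varphi(z)/\varphi(b)\le e^{-M\xi_3}$. As $\lambda\to\infty$, this ratio tends to $e^{\psi'(b)\xi_3}$ uniformly for bounded $\xi$. Fix a nonzero real $g\in C_c^\infty((M+1,M+2))$ and put
\[
H(\xi)=\int_{\bR^2}e^{i\theta\cdot\xi'+|\theta|\xi_3}g(|\theta|)\,d\theta .
\]
This function is real and harmonic. Integration by parts shows that for $\xi_3\le0$ and every $j$, each derivative of $H$ is $O((1+|\xi|)^{-j}e^{M\xi_3})$. The function
\[
\Theta(\xi)=e^{2\psi'(b)\xi_3}|\nabla H|^2\mathbf 1_{\xi_3<0}
\]
is nonzero and vanishes on a half-space, so it is not harmonic in $\bR^3$. Hence there is $q_1\in C_c^\infty(\bR^3)$ with $\int\Theta\Delta q_1\,d\xi=-1$.

Let $\eta\in C_c^\infty(\ball(x_*,2r))$ equal $1$ on $\ball(x_*,r)$, and let $\eta_1\in C_c^\infty(\ball(x_*,r))$ equal $1$ near $x_*$. Take $\ba,\be$ as in Case 2 above, and put
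\[
u=\eta_1(x)H(\xi),\qquad q=tq_1(\xi),\qquad t=\epsilon\rho\lambda^{3/2-m}.
\]
Then $\|\eta q\|_{H^m}\le C\epsilon\rho$, and $t\le C\epsilon$ by \eqref{nec1}. So $q$ is admissible if the constant $\epsilon$ is small.

Divide \eqref{test} by $\lambda\varphi^2(b)$. The term with $\Delta u$ is $O(\lambda^{-j})$ for every $j$, because $\Delta u=0$ near $x_*$. The terms quadratic in $q$ are $O(t^2)$. The term with $\Delta q$ is at most $-t$ for large $\lambda$. Finally, $\|u\|_{H^m}^2\le C\lambda^{2m-3}$. Thus
\[
0\le C\lambda^{-2m}+Ct^2-t+C\alpha\lambda^{2m-4}\varphi^{-2}(b).
\]
For small $\epsilon$ and large $\lambda$, the sum of the first two terms is at most $t/2$. Hence $\alpha\ge ct\lambda^{4-2m}\varphi^2(b)$, which is \eqref{nec2}. $\hfill\square$

\subsection{Arbitrary weights}

One might hope that a weight of another shape would do better. The next theorem excludes this.

\begin{theorem}\label{th:any}
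Let $\Omega'\Subset\Omega$ be open. There are $C_3,c_3>0$, depending only on $\Omega,\Omega',m,\sigma$, with the following property. Let $R\ge C_3\|Q_0\|_{H^m}$, $0\le\omega\in L_\infty(\Omega)$ and $\alpha\ge0$. If $J_{\omega,\alpha}$ is convex on $G(R)$, then
\begin{equation}\label{any}
\int_{\Omega'}\omega\,dx\le C_3\Big(\alpha\rho^{2m\kappa}+e^{-c_3\rho^\kappa}\int_\Omega\omega\,dx\Big).
\end{equation}
\end{theorem}

\textbf{Proof.} Let $r=\min\{1,\operatorname{dist}(\Omega',\partial\Omega)/4\}$, and let $\Omega''$ be the $2r$-neighborhood of $\Omega'$. Fix a point of $\Omega'$ and move the origin there. Let $\nu=4$ if $m=2$, and $\nu=2$ if $m\ge3$. For a small constant $\epsilon$ to be chosen, put
\[
L=\epsilon\rho^{\kappa/\nu},\quad S(x)=(L|x|)^\nu,\quad\ell(y)=L^{-1}(1+L|y|)^{1-\nu/2},\quad p(y)=-\nabla S(y).
\]
We may assume that $L\ge5/r$. Otherwise $\rho$ is bounded, and \eqref{any} is trivial for large $C_3$.

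On $\ball(y,5\ell(y))$ the quantity $1+L|x|$ differs from $1+L|y|$ by a factor of at most $6$. This has two consequences, both with absolute constants. First, this ball is covered by a bounded number of balls $\ball(y',\ell(y'))$ with $|y'-y|\le5/L$. Second, $|\nabla^2S|\le C\ell(y)^{-2}$ on it, so $e^{-2S(x)}$ is comparable there to $e^{-2S(y)+2p(y)\cdot(x-y)}$.

We check \eqref{adm} for $\ell=\ell(y)$ and $p=p(y)$. If $m\ge3$, then $\rho\ell=1/\epsilon$. If $m=2$, then
\[
1+|p|\ell=1+\frac{4(L|y|)^3}{1+L|y|}\ge c(1+L|y|)^2,
\]
and so $\rho\ell^{1/2}(1+|p|\ell)^{1/4}\ge c\rho L^{-1/2}=c\epsilon^{-1/2}$. Thus, for any given $t$, \eqref{adm} holds for all $y$ once $\epsilon$ is small. Moreover, $\ell^{-1}+|p|\le C\rho^\kappa$ for $|y|\le r$.

Denote
\[
\mathcal M(y)=\int_{\ball(y,\ell(y))}\omega e^{-2S}dx,\qquad\mathcal M^*=\sup_{|y|\le2r}\mathcal M(y)<\infty .
\]
Choose $t$ large, and then $\epsilon$ small. Lemma \ref{le:loc} and the two consequences above give
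\[
\mathcal M(y)\le\tfrac12\mathcal M^*+C\alpha\rho^{2m\kappa}L^{-3},\qquad|y|\le r .
\]
If $r<|y|\le2r$, then $S\ge(Lr/2)^\nu\ge c\rho^\kappa$ on $\ball(y,\ell(y))$, and so $\mathcal M(y)\le e^{-c\rho^\kappa}\int_\Omega\omega\,dx$. Taking the supremum over $|y|\le2r$, we find that
\[
e^{-2}\int_{\ball(0,1/L)}\omega\,dx\le\mathcal M(0)\le\mathcal M^*\le C\alpha\rho^{2m\kappa}L^{-3}+e^{-c\rho^\kappa}\int_\Omega\omega\,dx .
\]
Cover $\Omega'$ by at most $CL^3$ balls of radius $1/L$ centered in $\Omega'$, and add these inequalities. The factor $L^3$ in the last term is absorbed by decreasing $c$. $\hfill\square$

Thus, if $\int_{\Omega'}\omega\,dx>2C_3\alpha\rho^{2m\kappa}$, then the mass of $\omega$ in $\Omega$ exceeds its mass in $\Omega'$ by a factor of at least $e^{c_3\rho^\kappa}/(2C_3)$. By Theorem \ref{th:main}, a CWF of total variation factor $e^{C\rho^\kappa}$ suffices.

\subsection{The number of Laguerre functions}

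\begin{corollary}\label{co:N}
Let $B$ be given by \eqref{lag}, and let $R>0$. Constants here may also depend on $\us$.

1. Let $N\ge N_0$, $N^{5/2}R\ge C$, $R\ge C\|Q_0\|_{H^m}$ and $\alpha=\varphi^2(b)$. Then $J_{\lambda,\alpha}$ is strictly convex on $G(R)$ if $\lambda\ge C(N^{5/2}R)^\kappa$. It is not convex on $G(R)$ if $1\le\lambda\le c(N^{5/2}R)^\kappa$.

2. Fix a nonzero weight $0\le\omega\in L_\infty(\Omega)$ and a number $\alpha\ge0$. There is $C(\omega)$ such that if $R\ge C(\omega)\sup_N\|Q_0\|_{H^m}$, then $J_{\omega,\alpha}$ is not convex on $G(R)$ for any sufficiently large $N$.
\end{corollary}

\textbf{Proof.} Part 1 follows from Lemma \ref{le:lag} and Theorems \ref{th:main} and \ref{th:conv}. For part 2, choose $y$ and $\ell\le1$ with $\int_{\ball(y,\ell)}\omega\,dx>0$ and $\Omega''=\ball(y,5\ell)\Subset\Omega$. Let $p=0$, and take $t$ so large that \eqref{loc} is false. By Lemma \ref{le:lag}, $\rho\to\infty$ as $N\to\infty$ while $\sigma$ stays fixed. So \eqref{adm} holds for large $N$, and Lemma \ref{le:loc} excludes convexity. $\hfill\square$

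\section{Global convergence of gradient descent}\label{sec:grad}

We finish with the consequence of Theorem \ref{th:main} for computations, which now holds in $H^2$. The existence of an interior minimizer, assumed in \cite{KT}, is part of the conclusion. Let $Q^*$ solve \eqref{sys} with noiseless data, and let $\|Q^*\|_{H^m}\le R/6$. As in \cite{LN}, we assume that the measured data are the traces of $Q^*+E$, where $\|E\|_{H^m}\le\delta R$ and $\delta>0$. For $a\in(0,b]$ put
\[
\Omega_a=D\times(0,a),\qquad\gamma(a)=\frac{\psi(a)-\psi(b)}{\psi(0)-\psi(b)} .
\]

\begin{theorem}\label{th:grad}
There is $c_4>0$, depending only on $\Omega$ and $m$, with the following property. Define $\lambda$ and $\alpha$ by $\rho\delta\varphi(0)=c_4\varphi(b)$ and $\alpha=\varphi^2(b)$. Let $\delta$ be so small that $\lambda\ge C_1^2\rho^\kappa$. Then $J_{\lambda,\alpha}$ has a unique minimizer $Q_{\min}$ on $\overline{G(R)}$. It lies in $G(R/3)$, and
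\begin{equation}\label{err}
\|Q_{\min}-Q^*\|_{H^1(\Omega_a)}\le CR\big(\delta+\lambda^{-1/2}(\rho\delta)^{\gamma(a)}\big),\qquad0<a\le b .
\end{equation}
Let $\nabla J_{\lambda,\alpha}$ be the gradient in $H_0^m$. For every sufficiently small $\beta>0$ and every $Q_1\in G(R/3)$, the sequence $Q_{n+1}=Q_n-\beta\nabla J_{\lambda,\alpha}(Q_n)$ stays in $G(R)$ and converges geometrically to $Q_{\min}$ in $H^m(\Omega)$.
\end{theorem}

\textbf{Proof.} Take $c_4\le1/30$. Then $\delta\le1/30$, and $\widehat Q=Q^*+E$ satisfies $\|\widehat Q\|_{H^m}\le R/5$. Since $Z(Q^*)=0$, we have $\|Z(\widehat Q)\|_2\le C\rho\delta R$. Hence $\|\varphi Z(\widehat Q)\|_2\le\varphi(b)R/5$ for small $c_4$, and $J_{\lambda,\alpha}(\widehat Q)\le\alpha R^2/25$.

By Theorem \ref{th:main}, the continuous functional $J_{\lambda,\alpha}$ is strongly convex on $\overline{G(R)}$. So it has a unique minimizer there. Since
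\[
\alpha\|Q_{\min}\|_{H^m}^2\le2J_{\lambda,\alpha}(\widehat Q)<\alpha R^2/9,
\]
we get $Q_{\min}\in G(R/3)$ and $\nabla J_{\lambda,\alpha}(Q_{\min})=0$. Applying \eqref{convex} to the pair $Q_{\min},\widehat Q$ gives
\[
c_1\lambda\varphi^2(a)\|\widehat Q-Q_{\min}\|_{H^1(\Omega_a)}^2\le\varphi^2(b)R^2/25 .
\]
Since $\varphi(b)/\varphi(a)=(\rho\delta/c_4)^{\gamma(a)}$, this proves \eqref{err}.

The last assertion follows by the argument of \cite{LN}. The gradient has a finite Lipschitz constant $\Lambda$ on $\overline{G(R)}$. By \eqref{convex}, it is strongly monotone there with constant $\alpha/2$. So, as long as $Q_n\in G(R)$,
\[
\|Q_{n+1}-Q_{\min}\|_{H^m}^2\le(1-\alpha\beta+\Lambda^2\beta^2)\|Q_n-Q_{\min}\|_{H^m}^2 .
\]
The factor is less than $1$ for $\beta<\alpha/\Lambda^2$. By induction all $Q_n$ stay within distance $2R/3$ of $Q_{\min}$, and hence in $G(R)$. $\hfill\square$

\begin{remark}
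For $\psi=(b-z)+\epsilon(b-z)^2$ we have $\gamma(a)\to1-a/b$ as $\epsilon\to0$. When no data are given on $\Gamma_2$, Hadamard's example $k_n^{-m}e^{k_n(z-b)}e_n(x')$ shows that no exponent larger than $1-a/b$ is possible, even for $F=0$. For $a=b$, \eqref{err} is a logarithmic estimate in the whole domain $\Omega$.
\end{remark}

\end{document}
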